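\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\wtH}{{\rm wt}_{\rm H}}
\newcommand{\wtP}{{\rm wt}_{\bP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ideal}[1]{\langle{#1}]}

\begin{document}

\title{A Short Proof of the MacWilliams Extension Theorem\\
for Poset Weights over Frobenius Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
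\maketitle

{\bf Abstract:}
By a theorem of Barra and Gluesing-Luerssen, the hierarchical posets are
precisely those whose weight satisfies the MacWilliams extension theorem over a
finite Frobenius ring. A short proof of both implications is given, which uses
only a generating character and textbook properties of characters of finite
abelian groups. The case of the Hamming weight is not assumed, but is proved by
counting and without Bass' lemma on units. The extending matrix is then obtained
one block column at a time, with no induction on the levels. The converse follows
by comparing the sizes of the principal ideals of the poset.

\smallskip
{\bf Keywords:} MacWilliams extension theorem, Frobenius rings, hierarchical posets

\smallskip
{\bf MSC (2020):} 94B05, 16L60, 06A06

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The extension theorem of MacWilliams~\cite{MacW62} says that linear Hamming
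isometries between codes over a finite field are induced by monomial matrices.
Ward/Wood~\cite{WaWo96} proved it by means of characters, and Wood~\cite{Wo99}
carried that proof over to finite Frobenius rings. For the poset weights of
Brualdi et al.~\cite{BGL95}, the corresponding problem was solved by
Barra/Gluesing-Luerssen~\cite[Thms.~7.4 and~7.6]{BG15}. Over any finite Frobenius
ring, the isometries for a hierarchical poset are induced by block triangular
matrices with monomial diagonal blocks, while every other poset admits an
isometry that does not extend.

The proof in~\cite{BG15} starts from Wood's theorem and proceeds by induction on
the levels. The double annihilator property produces a matrix for each individual
codeword. A local-global principle, which rests on the duality of orbit
partitions and on constructible matrix rings, then replaces these matrices by a
single one.

The result has been revisited several times. Machado et al.~\cite{MPF17} give
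short proofs of many characterizations of hierarchical posets over fields. They
rely on the known isometry group of the ambient space and on a canonical
decomposition of codes, and the latter does not exist over rings (see
Example~\ref{E-Z4}). Gluesing-Luerssen/Pllaha~\cite{GP18} transfer the method
of~\cite{BG15} to Frobenius bimodules. Xu et al.~\cite{XKH22} study the much more
general setting of weighted posets and module alphabets. They identify
injectivity as the condition needed between different levels and reduce the
problem to the Hamming weight. Their treatment involves a description of the
isometry group and an induction on the levels.

The Hamming weight over rings has a difficulty of its own, namely to produce the
\emph{units} in the monomial matrix. Wood's proof selects a maximal cyclic module
and invokes the fact that two generators of such a module differ by a unit
\cite[Prop.~5.1]{Wo99}. This comes from a lemma of Bass~\cite[Lem.~6.4]{Bass64},
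and thus from the structure theory of semisimple rings. The same lemma is used
in~\cite{BG15,GP18,SZ19}.

In this paper we prove the theorem of~\cite{BG15} in full, including the Hamming
case and for rings that need not be commutative. We need no local-global
principle, no decomposition of codes, no prior knowledge of the isometry group,
and no structure theory of rings. Section~\ref{SS-Basics} contains one standard
lemma. In Section~\ref{SS-Hamming} we combine the character sum of Ward and Wood
with a sieve over principal left ideals, an idea taken from
Greferath/Schmidt~\cite{GrSch00}. This replaces Bass' lemma and matches all
coordinates at once. The main point of Section~\ref{SS-Poset} is that the block
columns of the extending matrix can be chosen independently of each other, so
that there is nothing to glue together and no induction is required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
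\section{Basic Facts on Generating Characters}\label{SS-Basics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we list everything that will be used without proof, and draw two
consequences.

A \emph{character} of a finite abelian group~$A$ is a homomorphism
$A\longrightarrow\C^*$. We need the following textbook facts.
\begin{itemize}
\item[(C1)] The sum of all characters of~$A$ has the value $|A|$ at~$0$ and
            vanishes elsewhere.
\item[(C2)] Distinct characters of~$A$ are linearly independent over~$\C$.
\item[(C3)] Each character of a subgroup of~$A$ extends to a character of~$A$.
\end{itemize}

A finite ring~$R$ with $1\neq0$ is \emph{Frobenius} if $(R,+)$ has a
character~$\chi$, called a \emph{generating character}, such that
\begin{equation}\label{e-Gen}
  \text{every character of $(R,+)$ equals $a\longmapsto\chi(ar)$
  for exactly one $r\in R$.}
\end{equation}
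For the equivalence with the other customary definitions see
\cite[Thm.~3.10]{Wo99} and \cite[p.~409]{Hon01}. We fix such~$R$ and~$\chi$ for
the rest of the paper.

A \emph{code} is a left submodule $\cC\subseteq R^n$, vectors are rows, and
linear means left $R$-linear. We write $\Hom(\cC,R)$ for the set of linear maps
$\cC\longrightarrow R$. If~$g$ is such a map and $r\in R$, then so is
$gr:x\longmapsto g(x)r$. In particular, the unit group~$R^\times$ acts on
$\Hom(\cC,R)$ from the right.

Both parts of the next lemma are well known. For~(a) see
\cite[Prop.~4.2]{Wo99}, while~(b) expresses that~$R$ is self-injective.

\begin{lemma}\label{L-Basic}
Let~$\cC$ be a code.
\begin{itemize}
\item[(a)] If $g,h\in\Hom(\cC,R)$ satisfy $\chi\circ g=\chi\circ h$, then $g=h$.
\item[(b)] Let $p:\cC\longrightarrow R^m$ and $q:\cC\longrightarrow R^k$ be
      linear with $\ker p\subseteq\ker q$. Then there is a matrix
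      $B\in R^{m\times k}$ such that $q(x)=p(x)B$ for all $x\in\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Evaluating at~$ax$ gives $\chi(ag(x))=\chi(ah(x))$ for all $a\in R$ and
$x\in\cC$. Hence $g(x)=h(x)$ by the uniqueness in~\eqref{e-Gen}.

(b) Treating the coordinates of~$q$ separately, we may assume $k=1$. The rule
$p(x)\longmapsto\chi(q(x))$ is a well-defined character of $p(\cC)$ and extends
to~$R^m$ by~(C3). Applying~\eqref{e-Gen} in each coordinate, we can write the
extension as $y\longmapsto\prod_j\chi(y_jb_j)=\chi(yB)$ for a column
$B=(b_1,\ldots,b_m)^{\sf T}$. Thus $\chi(q(x))=\chi(p(x)B)$ for all $x\in\cC$,
and~(a) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps Preserving the Hamming Weight}\label{SS-Hamming}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is concerned with Wood's theorem~\cite[Thm.~6.3]{Wo99}. We state it
for a pair of maps, neither of which has to be injective. Let $\wtH(y)$ be the
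number of nonzero entries of a vector~$y$. Let $\Mon(m,R)$ be the group of
\emph{monomial} $(m\times m)$-matrices, that is, products of a permutation matrix
and a diagonal matrix with units on the diagonal.

\begin{theo}\label{T-Hamming}
Let $g,h:\cC\longrightarrow R^m$ be linear maps on a code~$\cC$ such that
$\wtH(g(x))=\wtH(h(x))$ for all $x\in\cC$. Then there is an $M\in\Mon(m,R)$ such
that $h(x)=g(x)M$ for all $x\in\cC$.
\end{theo}

\begin{proof}
Let $g_j,h_j\in\Hom(\cC,R)$ be the coordinate functions. By~\eqref{e-Gen}
and~(C1),
\[
   \sum_{j=1}^m\sum_{r\in R}\chi\big(g_j(x)r\big)=|R|\,\big(m-\wtH(g(x))\big)
   \quad\text{for all }x\in\cC,
\]
and the right hand side does not change if~$g$ is replaced by~$h$. By~(C2) and
Lemma~\ref{L-Basic}(a), the two lists
\begin{equation}\label{e-Lists}
   (g_jr)_{1\leq j\leq m,\;r\in R}\quad\text{and}\quad
   (h_jr)_{1\leq j\leq m,\;r\in R}
\end{equation}
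therefore agree up to order.

Fix an $R^\times$-orbit $\cO\subseteq\Hom(\cC,R)$ and put
\[
   d(r):=\big|\{j\mid g_jr\in\cO\}\big|-\big|\{j\mid h_jr\in\cO\}\big|
   \quad\text{for }r\in R.
\]
We claim that $d(1)=0$. Multiply both lists in~\eqref{e-Lists} from the right by
any $a\in R$ and count the entries that land in~$\cO$. This gives
$\sum_{r\in R}d(ra)=0$. The additive map $r\longmapsto ra$ takes each value
in~$Ra$ equally often, and so
\begin{equation}\label{e-IdealSum}
   \sum_{b\in Ra}d(b)=0\quad\text{for all }a\in R.
\end{equation}
For a principal left ideal~$I$, let $D(I)$ be the sum of $d(b)$ over all~$b$ with
$Rb=I$. Then~\eqref{e-IdealSum} says that $\sum_{J\subseteq I}D(J)=0$, where~$J$
runs through the principal left ideals contained in~$I$. Induction on~$|I|$
yields $D(I)=0$ for all~$I$. Since~$R$ is finite, $Rb=R$ holds exactly when~$b$
is a unit, and in that case $d(b)=d(1)$ because~$\cO$ is an orbit. Hence
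$0=D(R)=|R^\times|\,d(1)$, as claimed.

Thus every orbit contains as many of $g_1,\ldots,g_m$ as of $h_1,\ldots,h_m$,
counted with multiplicity. Pairing them within each orbit, we obtain a
permutation~$\tau$ and units~$u_j$ such that $h_j=g_{\tau(j)}u_j$ for all~$j$.
This is the assertion.
\end{proof}

\begin{rem}\label{R-Credit}
Up to~\eqref{e-Lists} the argument is that of~\cite{WaWo96,Wo99}. The remainder
may be seen as a shortcut for a known route via the homogeneous weight. Hamming
isometries preserve that weight by the M\"obius inversion of
Greferath/Schmidt~\cite{GrSch00}, the weight is given by a character sum
over~$R^\times$ by Honold~\cite[p.~412]{Hon01}, and such sums lead to a monomial
matrix by~\cite[Sec.~6]{BG15}. Deriving new identities by multiplying with ring
elements is also a familiar device; see Greferath et
al.~\cite[Lem.~2.1]{GHMWZ14}. Sieving the lists~\eqref{e-Lists} directly makes it
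unnecessary to introduce a second weight.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps Preserving a Poset Weight}\label{SS-Poset}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the two implications of the main theorem.

Let $\bP=([n],\preceq)$ be a poset on $[n]=\{1,\ldots,n\}$. The symbols $<$ and
$\leq$ are reserved for the natural order of the integers. An \emph{ideal}
of~$\bP$ is a downward closed subset, and $\ideal{S}$ is the smallest ideal
containing the set~$S$. The \emph{poset weight} of $x\in R^n$ is
\[
   \wtP(x)=\big|\ideal{\supp(x)}\big|,\quad\text{where }
   \supp(x)=\{i\mid x_i\neq0\}.
\]
We say that $\wtP$ \emph{satisfies the MacWilliams extension theorem} if each
$\wtP$-preserving isomorphism between codes in~$R^n$ is the restriction of a
$\wtP$-preserving automorphism of~$R^n$.

\begin{defi}\label{D-Hier}
The poset~$\bP$ is \emph{hierarchical} if~$[n]$ splits into nonempty
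\emph{levels} $\Gamma_1,\ldots,\Gamma_t$ such that $i\prec j$ holds exactly when
the level of~$i$ has a smaller index than the level of~$j$. In this case we write
$\bP=\bH(n;n_1,\ldots,n_t)$, where $n_s=|\Gamma_s|$.
\end{defi}

For such a poset we group the coordinates by level, so that $x=(x_1,\ldots,x_t)$
with $x_s\in R^{n_s}$. Put $N_s=n_1+\ldots+n_s$ and $N_0=0$. If~$x_s$ is the last
nonzero block of~$x$, then $\wtP(x)=N_{s-1}+\wtH(x_s)$. Consequently, for all
$x\in R^n$ and all~$s$,
\begin{align}
  \wtP(x)\leq N_s&\ \Longleftrightarrow\ x_{s+1}=\ldots=x_t=0,\label{e-Ball}\\
  \wtP(x)\leq N_s&\ \Longrightarrow\
        \wtH(x_s)=\max\{0,\,\wtP(x)-N_{s-1}\}.\label{e-Level}
\end{align}

Let~$\cL$ be the set of all block matrices
\[
   M=\begin{pmatrix}M_{1,1}& & \\ \vdots&\ddots& \\
                    M_{t,1}&\cdots&M_{t,t}\end{pmatrix}
   \quad\text{with }M_{s,s}\in\Mon(n_s,R)\text{ and }
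   M_{i,s}\in R^{n_i\times n_s}\text{ for }i>s.
\]
If~$x_s$ is the last nonzero block of~$x$, then the last nonzero block of~$xM$ is
$x_sM_{s,s}$, in the same position. Hence every $M\in\cL$ preserves~$\wtP$. In
particular, it acts injectively on the finite set~$R^n$ and is invertible. Being
closed under products,~$\cL$ is a subgroup of the finite group $\GL(n,R)$.

\begin{theo}[\mbox{\cite[Thm.~7.4]{BG15}}]\label{T-Hier}
Let $\bP=\bH(n;n_1,\ldots,n_t)$, and let $f:\cC\longrightarrow R^n$ be a
$\wtP$-preserving linear map on a code $\cC\subseteq R^n$. Then there is an
$M\in\cL$ such that $f(x)=xM$ for all $x\in\cC$. In particular, $\wtP$ satisfies
the MacWilliams extension theorem.
\end{theo}

The case $\cC=R^n$ shows that~$\cL$ is the full group of linear isometries
of~$R^n$. As in~\cite{XKH22}, the blocks below the diagonal will come from
injectivity.

\begin{proof}
Fix~$s$, and let $f_s(x)\in R^{n_s}$ be the $s$-th block of $f(x)$. We construct
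the $s$-th block column of~$M$. Let~$\cC_s$ be the kernel of the projection
$p(x)=(x_{s+1},\ldots,x_t)$ on~$\cC$, where $\cC_t=\cC$. For $x\in\cC_s$ we have
$\wtP(f(x))=\wtP(x)\leq N_s$ by~\eqref{e-Ball}, and hence
$\wtH(f_s(x))=\wtH(x_s)$ by~\eqref{e-Level}. Theorem~\ref{T-Hamming}, applied to
the code~$\cC_s$, provides an $M_{s,s}\in\Mon(n_s,R)$ such that the linear map
\[
   q:\cC\longrightarrow R^{n_s},\quad x\longmapsto f_s(x)-x_sM_{s,s},
\]
vanishes on $\cC_s=\ker p$. By Lemma~\ref{L-Basic}(b) there are matrices
$M_{i,s}\in R^{n_i\times n_s}$, $i>s$, such that
\[
   f_s(x)=x_sM_{s,s}+\sum_{i>s}x_iM_{i,s}\quad\text{for all }x\in\cC.
\]
These identities for $s=1,\ldots,t$ say that $f(x)=xM$ with $M\in\cL$.
\end{proof}

\begin{exa}\label{E-Z4}
Take $R=\Z_4$, the chain $1\prec2$, the code $\cC=\{00,\,12,\,20,\,32\}$, and the
isometry given by $f(12)=32$. For $s=1$ we have $\cC_1=\{00,\,20\}$ and may
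choose $M_{1,1}=1$. Then $q(x)=x_2$ on~$\cC$, which gives $M_{2,1}=1$. For $s=2$
we may choose $M_{2,2}=1$. Observe that~$\cC$ is indecomposable and contains
words of weight~$1$ and of weight~$2$. It is therefore not isometric to a direct
sum of codes supported on single levels, in contrast to the situation over
fields~\cite{MPF17}.
\end{exa}

We finally turn to the converse.

\begin{theo}[\mbox{\cite[Thm.~7.6]{BG15}}]\label{T-NonHier}
If~$\bP$ is not hierarchical, then some $\wtP$-preserving isomorphism between two
codes in~$R^n$ has no $\wtP$-preserving linear extension to~$R^n$.
\end{theo}

As in~\cite{BG15}, the isomorphism sends a sum of standard basis vectors~$e_i$ to
a single one. We select these vectors by their weights rather than by their
levels, and this makes the obstruction visible in one coordinate.

\begin{proof}
Put $w_i:=\wtP(e_i)=|\{k\mid k\preceq i\}|$. Clearly $i\prec j$ implies
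$w_i<w_j$. If the reverse implication held for all $i,j$, then~$\bP$ would be
hierarchical, its levels being the nonempty fibers of $i\longmapsto w_i$. So
there are $\alpha,\beta\in[n]$ with $w_\alpha<w_\beta$ and
$\alpha\not\prec\beta$. Keeping~$\beta$ fixed, choose such an~$\alpha$
with~$w_\alpha$ smallest. Then $k\prec\alpha$ implies $k\prec\beta$, and
therefore
\[
    S:=\{i\mid i\prec\beta\}\cup\{\alpha\}
\]
is an ideal. It has $w_\beta$ elements, and $w_i<w_\beta$ for all $i\in S$. Let
$v=\sum_{i\in S}e_i$. For $r\neq0$ both $rv$ and $re_\beta$ have
weight~$w_\beta$, so $rv\longmapsto re_\beta$ is a $\wtP$-preserving isomorphism
from~$Rv$ onto~$Re_\beta$.

Now let~$F$ be any $\wtP$-preserving linear map on~$R^n$. For $i\in S$ the vector
$F(e_i)$ has weight $w_i<w_\beta$, so its entry at position~$\beta$ is zero. The
same is then true of $F(v)=\sum_{i\in S}F(e_i)$, and thus $F(v)\neq e_\beta$.
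\end{proof}

\end{document}
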